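\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathfrak H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\MI}{\mathcal{MI}}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Or}{\mathcal O}
\newcommand{\VV}{\mathcal V}
\newcommand{\uu}{\mathfrak u}
\newcommand{\ia}{\mathfrak a}
\newcommand{\mm}{\mathfrak m}
\newcommand{\av}{\mathsf a}
\newcommand{\bv}{\mathsf b}
\newcommand{\Uv}{\mathsf U}
\newcommand{\Av}{\mathsf A}
\newcommand{\eqv}{\mathrm{eqv}}
\newcommand{\sv}{\mathrm{sv}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sym}{\operatorname{Sym}}

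\begin{document}
\title{Sturm bounds for equivariant iterated Eisenstein integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown proved that an equivariant iterated Eisenstein integral of given modular weights and bounded motivic weight is determined by finitely many coefficients of its expansion in $q$, $\overline q$ and $\log|q|$, and asked for an effective bound. We give an explicit bound, valid in all weights and all lengths. For fixed modular weights, we show that the number of coefficients required is $d^{1+o(1)}$, where $d$ is the dimension of the space. This holds whatever the shape of the initial segment of exponents of $q$ and $\overline q$ that one uses.
\end{abstract}
\maketitle

\section{Introduction}

Let $\HH$ denote the upper half plane. For $\tau\in\HH$ write $q=e^{2\pi i\tau}$ and $\LL=\log|q|$. In \cite{Br}, Brown used iterated integrals of Eisenstein series to construct spaces $\MI^E_{r,s}$ of real analytic functions on $\HH$ which are modular of weights $(r,s)$ for $\SL_2(\Z)$. These functions have expansions
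\begin{equation}\label{expansion}
f=\sum_k\LL^k\sum_{m,n\geq0}a^{(k)}_{m,n}\,q^m\overline q^{\,n}\ ,
\end{equation}
where $k$ runs over a finite set of integers and the $a^{(k)}_{m,n}$ are single-valued multiple zeta values. Part (3) of his main theorem states that the subspace $M_w\MI^E_{r,s}$ of motivic weight $\leq w$ is finite-dimensional, and that finitely many $a^{(k)}_{m,n}$ determine its elements. It gives no information about which ones, and \cite[\S1.2]{Br} raises the problem of finding an effective, and if possible exact, bound. In this paper we give an effective bound and determine the optimal one up to a subexponential factor.

Say that $f$ \emph{vanishes on} a set $S\subset\Z_{\geq0}^2$ if $a^{(k)}_{m,n}=0$ for all $(m,n)\in S$ and all $k$. The set $S$ \emph{determines} a space of functions if no non-zero element of the space vanishes on $S$. We call $S$ a \emph{staircase} if it contains, with $(m,n)$, all $(m',n')$ such that $0\leq m'\leq m$ and $0\leq n'\leq n$.

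\begin{thm}\label{main}
Let $w\geq1$ and $r,s\geq0$, and suppose that $K=2w+r+s$ is even and at least $4$. Let $\VV=M_w\MI^E_{r,s}$, let $\VV_\C$ be its complex span, and set $d=\dim_\C\VV_\C$ and $\alpha=(1+\sqrt5)/2$.
\begin{enumerate}
\item (Explicit bound). If $B_1,B_2$ are positive integers such that
$$B_1B_2\ \geq\ K^{43}\min\Big\{\alpha^K,\binom Kw\Big\}\ ,$$
then the rectangle $\{m<B_1,\ n<B_2\}$ determines $\VV_\C$.

\vspace{0.05in}
\item (Bound by the dimension). There is an absolute constant $C$ such that every staircase with at least $d\,\exp(CK/\log K)$ points determines $\VV_\C$.

\vspace{0.05in}
\item (Optimality). No set with fewer than $d/(2K)$ points determines $\VV_\C$. There is a constant $C'$, depending only on $(r,s)$, such that no set with fewer than $d\,\exp(-C'K/\log K)$ points determines the $\Q$-vector space $\VV$.

\vspace{0.05in}
\item (Growth). There is a number $2\leq\rho\leq\alpha^2$ such that, for every fixed $(r,s)$, both $d$ and $\dim_\Q\VV$ are $\rho^{w+o(w)}$ as $w\to\infty$. In particular, for fixed $(r,s)$ the thresholds in (2) and (3) are all $d^{1+o(1)}$.
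\end{enumerate}
\end{thm}

No conjecture on multiple zeta values is used, nor any knowledge of the relations in the Lie algebra $\uu^{\mathrm{geom}}$ which governs $\MI^E$.

\subsection{Examples}
\subsubsection{Squares}
The coefficients with $m,n<K^{22}\alpha^{K/2}$ determine $f\in\VV$. For modular invariant functions this range is $m,n<(2w)^{22}\alpha^w$.

\subsubsection{Rows}
One can dispense with $\overline q$ altogether: the $a^{(k)}_{m,0}$ with $m<K^{43}\alpha^K$ suffice. For fixed $(r,s)$, the shortest initial row which determines $\VV$ has $d^{1+o(1)}$ points.

\subsubsection{Triangles}
The rate of exponential decay of $f\neq0$ at the cusp is measured by the least value of $m+n$ occurring in \eqref{expansion}. For fixed $(r,s)$, the maximum of this quantity over $\VV\setminus\{0\}$ is
$$\sqrt d\,\exp\big(O(w/\log w)\big)=\rho^{w/2+o(w)}\ .$$
Hence there is no Sturm bound which is polynomial in $w$. On the other hand, the bound in (1) is polynomial in $r+s$ for fixed $w$, and there is a bound polynomial in $K$ for each fixed length (\S\ref{sect:length}).

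\subsection{Comments}
\begin{itemize}
\item Brown's construction has been made explicit in \cite{Do} and extended to one marked point in \cite{SST}, and a version in level two is proposed in \cite{Cl}. Dimensions of the related spaces of modular graph forms are computed in low weights in \cite{GKS}. We know of no earlier effective form of Brown's finiteness theorem.

\vspace{0.05in}
\item Orders of vanishing of vector-valued modular forms are classically bounded by means of the Wronskian; see \cite{Ma}, and \cite{KM} for the logarithmic setting. The closest precedent for our use of it is Pellarin's multiplicity estimate for quasimodular forms \cite{Pe}. See \cite{Cr} for Sturm bounds for the latter, and \cite{BN} for zeros of iterated integrals of another kind.

\vspace{0.05in}
\item Several other standard ideas enter the proof. The estimate \eqref{hankel} is the usual bound for the Hankel rank of a non-commutative polynomial \cite{Ni}. Lemma \ref{divisor} follows Wigert's bound for the divisor function, and lemma \ref{halving} uses necklace bisection \cite{GW}. The reduction modulo $2$ in lemma \ref{free} is in the spirit of \cite{De}.
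\end{itemize}

\subsection{Method}
The Wronskian bounds the order of vanishing of a holomorphic iterated integral by the square of the dimension of its monodromy representation. Monodromy acts by cutting words in two, and one of the two pieces is always small. So a single iterated integral generates a representation whose dimension is only about the square root of that of the ambient space. This makes the estimate almost linear (\S\ref{sect:zero}). In \S\ref{sect:upper} we apply it to $q$ and $\overline q$ in turn. The result is compared with $d$ using the counting arguments of \S\ref{sect:growth}. For the lower bound over $\Q$ we show that a large part of $\VV$ involves only multiple zeta values of weight $O(w/\log w)$ (\S\ref{sect:lower}).

\subsection{Further work}
We do not obtain an exact formula for the optimal bound. By the theorem, such a formula would give the growth rate $\rho$ of the enveloping algebra of $\uu^{\mathrm{geom}}$, which we do not know. We have also been unable to replace $\exp(CK/\log K)$ by a power of $K$. In (2), this loss comes entirely from \S\ref{sect:growth}. The exponent $43$ has not been optimised.

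\section{Notations and background}

We recall what is needed from \cite{Br}. Throughout, $w,r,s,K$ are as in theorem \ref{main}, and
$$\nu=(r+s)/2\ ,\qquad \beta_0=(w,\,w+2\nu)\ ,\qquad t=2\pi i\tau\ ,$$
so that $t+\overline t=2\LL$. The order $\ord g$ of $g\in\C[[q]][t]$ is the least exponent of $q$ which occurs in it. Let $\ZZ_j$ be the $\Q$-span of the multiple zeta values of weight $\leq j$, including $1$.

\subsection{Derivations}
Let $\Theta=[\av,\bv]$ in the free Lie algebra over $\Q$ on $\av,\bv$. For even $k\geq4$, Tsunogai's derivation
\begin{equation}\label{eps}
\varepsilon_k^\vee(\av)=\ad(\av)^k\bv\ ,\qquad
\varepsilon_k^\vee(\bv)=\frac12\sum_{i+j=k-1}(-1)^i[\ad(\av)^i\bv,\ad(\av)^j\bv]
\end{equation}
kills $\Theta$ and generates an irreducible $\SL_2$-module of dimension $k-1$ \cite[\S5]{Br}. These modules generate the Lie algebra $\uu=\uu^{\mathrm{geom}}$. Its enveloping algebra $\Uv$ is bigraded by the degrees $\beta=(\beta_\av,\beta_\bv)$ in $\av$ and $\bv$. We call $|\beta|=\beta_\av+\beta_\bv$ the \emph{degree}, and order bidegrees componentwise.

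The module generated by $\varepsilon_k^\vee$ has a basis with one element in each bidegree $(i,k-i)$, for $1\leq i\leq k-1$. We call these elements \emph{letters}. Words in the letters span $\Uv$.

The graded dual $\Or$ of $\Uv$ is the affine ring of the associated pro-unipotent group $\mathcal U$. It is isomorphic to $\Sym(\uu^\vee)$ as a bigraded $\SL_2$-algebra, where $\Uv_\beta^\vee$ is given bidegree $\beta$. Let $V_j$ be the irreducible $\SL_2$-module of dimension $j+1$. If $V_j$ occurs in $\Uv$ or $\Or$ in degree $k>0$, then $j$ is even and $j\leq k-2$. Its bidegrees are the $\beta$ with $|\beta|=k$ and $|\beta_\av-\beta_\bv|\leq j$. In degrees $\leq K$ there are $K/2$ possible degrees, $K^2/4$ possible bidegrees, and $K^2/4-1$ letters.

\subsection{Generating series}\label{sect:series}
The regularised iterated Eisenstein integrals form a holomorphic function $J:\HH\to\mathcal U(\C)$ with the following properties \cite[\S\S4.3, 4.4, 6.3, 10.5]{Br}.
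\begin{enumerate}
\item[(J1)] If $c\in\Or$ has degree $\leq K$, then $c(J)\in\Q[[q]][t]$. It has degree $\leq K$ in $t$ and converges for $|q|<1$. The coefficient of $q^0t^0$ in $J$ is $1$.
\item[(J2)] If $c_i\in\Or\otimes\C$ and $\sum_it^ic_i(J)=0$, then all $c_i$ are zero.
\item[(J3)] For $\gamma\in\SL_2(\Z)$ one has $J(\gamma\tau)|_\gamma\,\mathcal G_\gamma=J(\tau)$, with $\mathcal G_\gamma\in\mathcal U(\C)$ constant. Here $\gamma$ acts on $\mathcal U(\C)$ through an element of $\SL_2(\C)$.
\end{enumerate}
The equivariant series of \cite[\S8]{Br} is
\begin{equation}\label{Jeqv}
J^{\eqv}=J\,\Psi(\overline J)\ ,\qquad\text{where}\quad\Psi(u)=(b^{\sv})^{-1}\phi^{\sv}(\iota u)\ .
\end{equation}
Here $\iota$ is the antipode multiplied by $(-1)^{\beta_\av}$, $b^{\sv}$ is a real point of $\mathcal U$, and $\phi^{\sv}$ is an $\SL_2$-equivariant automorphism of $\mathcal U$, extended linearly to the completion of $\Uv\otimes\C$. The components of $b^{\sv}$ and $\phi^{\sv}$ of $\av$-degree $j$ vanish for $j<0$, and have coefficients in $\ZZ_j$ for $j\geq0$ (\cite[\S7.1(v)]{Br}; see \cite{Do} for formulae). By equivariance, this component of $\phi^{\sv}$ has bidegree $(j,j)$. Therefore
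\begin{equation}\label{Psij}
\Psi=\sum_{j\geq0}\Psi_j\ ,
\end{equation}
where $\Psi_j$ has coefficients in $\ZZ_j$ and raises the degree by at least $j$.

\subsection{Modular components}
A \emph{coefficient function} is an $\SL_2$-equivariant map $c:V_{2\nu}^\vee\to\Or$. View $V_{2\nu}$ as the space of forms of degree $2\nu$ in $\mathsf X,\mathsf Y$. The modular components of $c$ are defined by
$$c(J^{\eqv})=\sum_{i+j=2\nu}c_{i,j}(\tau)\,(\mathsf X-t\mathsf Y)^i(\mathsf X+\overline t\,\mathsf Y)^j\ .$$
If $c$ takes values in degree $k$, its motivic weight is $k/2-\nu$. The space $\VV$ is spanned over $\Q$ by the products of such $c_{r,s}$ with single-valued multiple zeta values, of total weight at most $w$ \cite[\S\S9, 10.4, 10.6]{Br}. Let $\mathcal C$ be the $\Q$-vector space of coefficient functions with values in degrees $\leq K$. The image of any $c\in\mathcal C$ lies in the $\SL_2$-span of $\Or_{\leq\beta_0}$.

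\begin{lem}\label{normal}
There are vectors $v_{ij}\in V_{2\nu}^\vee$, with $v_{00}\neq0$, such that
$$(2\LL)^{2\nu}c_{r,s}=\sum_{i\leq s,\ j\leq r}t^i\,\overline t^{\,j}\,c(v_{ij})(J^{\eqv})\qquad\text{for all }c\in\mathcal C\otimes\C\ .$$
The map $c\mapsto c_{r,s}$ is an isomorphism $\mathcal C\otimes\C\to\VV_\C$. For $f\in\VV_\C$, only the $2K$ exponents $-2\nu\leq k<2K-2\nu$ can occur in \eqref{expansion}.
\end{lem}

\begin{proof}
Write $\Phi(\mathsf X,\mathsf Y)=c(J^{\eqv})$. Then $(2\LL)^{2\nu}c_{r,s}$ is the coefficient of $z_1^rz_2^s$ in $\Phi(\overline tz_1+tz_2,\,z_2-z_1)$. This gives the formula, and the term with $i=j=0$ is $(-1)^r\binom{2\nu}{r}\Phi(0,1)$.

If $c_{r,s}=0$, the coefficient of $\overline q^{\,0}\overline t^{\,0}$ gives $\sum_it^ic(v_{i0})(J(b^{\sv})^{-1})=0$. By (J2), $c(v_{00})=0$, and so $c=0$ by irreducibility. Surjectivity is clear. Finally, by (J1), the coefficient of $q^m\overline q^{\,n}$ in $(2\LL)^{2\nu}c_{r,s}$ is a polynomial in $t,\overline t$ of degree at most $K+s<2K$ in $t$.
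\end{proof}

\section{Growth of the enveloping algebra}\label{sect:growth}

For $\beta\in\mathbb R_{\geq0}^2$ and $x\geq0$, set
$$D_p(\beta)=\dim(\Uv^{\otimes p})_{\leq\beta}\ ,\qquad D=D_1\ ,\qquad T(x)=\dim\Uv_{\deg\leq x}\ .$$
We write $A\lesssim B$ if $A\leq\exp(CK/\log K)\,B$ for an absolute constant $C$. Fixed powers of $K$ are absorbed by this notation.

\subsection{Counting words}
\begin{lem}\label{words}
We have $T(x)\leq2\alpha^x$ and $D_4(\beta_0)\leq K^3\min\{\alpha^K,\binom Kw\}$.
\end{lem}

\begin{proof}
Since $\sum_{k\geq4\text{ even}}(k-1)\alpha^{-k}=1$, induction shows that there are at most $\alpha^k$ words of degree $k$. Summing over even $k$, there are at most $2\alpha^x$ of degree $\leq x$. A letter is determined by its bidegree, whose entries are positive. So the number of words of bidegree $\leq\beta_0$ is also at most $\sum_\ell\binom w\ell\binom{w+2\nu}\ell=\binom Kw$. Such a word has at most $K/4$ letters, and can be cut into four pieces in at most $(K/4+1)^3\leq K^3/8$ ways.
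\end{proof}

\begin{lem}\label{free}
We have $T(x)\geq2^{x/2-2}$.
\end{lem}

\begin{proof}
Let $I\subset\Q\langle\av,\bv\rangle$ be the two-sided ideal generated by $\Theta$. For commutative monomials $Q_0,\ldots,Q_p$ in $\av,\bv$, let $[Q_0|\cdots|Q_p]$ be the class of $Q_0\Theta Q_1\cdots\Theta Q_p$ in $I^p/I^{p+1}$. These symbols span $I^p/I^{p+1}$. To see that they are independent, send $\av$ to the matrix with diagonal $(x_0,\ldots,x_p)$ and ones on the superdiagonal, and $\bv$ to $\mathrm{diag}(y_0,\ldots,y_p)$. Then $I^{p+1}$ maps to zero, and the corner entry of the image of the symbol is $\prod_i(y_{i+1}-y_i)\prod_iQ_i(x_i,y_i)$.

By \eqref{eps}, $\varepsilon_k^\vee(z)\equiv[z,\ad(\av)^{k-2}\Theta]\pmod{I^2}$ for $z=\av,\bv$, and hence for all $z\in\Q\langle\av,\bv\rangle$. Conjugate by $\SL_2(\Q)$ and take linear combinations. Since powers of linear forms span all forms, we obtain for every monomial $P$ of degree $k-2$ an element $\varepsilon_P\in\uu$ of degree $k$ such that
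$$\varepsilon_P(z)\equiv[z,\theta_P]\pmod{I^2}\ ,\qquad\theta_P=\sum_{P'P''=P}(-1)^{\deg P''}\binom P{P'}P'\Theta P''\ .$$
Here $\binom P{P'}$ is the product of the binomial coefficients of the exponents. As $\varepsilon_P(\Theta)=0$, it acts on $\bigoplus_pI^p/I^{p+1}$ by replacing each entry $Q$ of a symbol in turn by
$$\sum_{P'P''=P}(-1)^{\deg P''}\binom P{P'}\big(QP'\,|\,P''-P'\,|\,P''Q\big)\ .$$
This operator has integer coefficients.

Now let $P$ range over $\av^2,\av\bv,\bv^2,\av^4,\bv^4$. Call a symbol degenerate if one of its entries is $1$, $\av$ or $\bv$. Every proper divisor $P'$ of $P$ with $\binom P{P'}$ odd is one of these three monomials. So, modulo $2$ and degenerate symbols, $Q$ is replaced by $Q|P+P|Q$. In particular the span of the degenerate symbols is stable modulo $2$. In the quotient the interior insertions cancel in pairs, and
$$\varepsilon_P[Q_0|\cdots|Q_p]\equiv[P|Q_0|\cdots|Q_p]+[Q_0|\cdots|Q_p|P]\ .$$
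Thus the only symbol ending in $\av^3$ which occurs in $\varepsilon_{P_1}\cdots\varepsilon_{P_p}[\av^3]$ is $[P_1|\cdots|P_p|\av^3]$. It follows that the words in these five $\varepsilon_P$ are linearly independent in $\Uv$.

Three of the $\varepsilon_P$ have degree $4$ and two have degree $6$. The number $n_j$ of such words of degree $\leq2j$ satisfies $n_0=n_1=1$, $n_2=4$ and $n_j=1+3n_{j-2}+2n_{j-3}$. Hence $n_j\geq2^{j-1}$.
\end{proof}

A word of degree $\leq x+y$ can be written $uev$, with $\deg u\leq x$, $\deg v\leq y$, and $e$ a letter or empty. So $T(x+y)\leq(x+y)^2T(x)T(y)$ for positive integers $x,y$. By \cite{BE}, Fekete's lemma remains true for sequences which are subadditive up to an increasing error $g(x+y)$ with $\sum g(n)/n^2<\infty$. Therefore
\begin{equation}\label{rho}
\rho=\lim_{x\to\infty}T(2x)^{1/x}
\end{equation}
exists, and $2\leq\rho\leq\alpha^2$ by the two lemmas.

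\subsection{Approximate multiplicativity}
\begin{lem}\label{divisor}
Let $H$ be the symmetric algebra on a bigraded subspace of $\uu^\vee$. For $p\leq4$, $|\beta|\leq K$ and $x\leq K$,
$$\dim(H^{\otimes p})_{\leq\beta}\lesssim\dim H_{\leq\beta}\qquad\text{and}\qquad\dim(H^{\otimes p})_{\deg\leq x}\lesssim\dim H_{\deg\leq x}\ .$$
In particular, $D_p(\beta)\lesssim D(\beta)$, and $T(x)T(y)\lesssim T(x+y)$ for $x+y\leq K$.
\end{lem}

\begin{proof}
Choose bihomogeneous variables for $H$. Multiplication sends $p$-tuples of monomials to monomials, so it suffices to show that a monomial of degree $\leq K$ has $\lesssim1$ divisors. By lemma \ref{words}, at most $2\sqrt K$ variables have degree $\leq\frac12\log_2K$. The exponents of the other variables have sum at most $2K/\log_2K$. So there are at most $(K+1)^{2\sqrt K}\,2^{2K/\log_2K}$ divisors.
\end{proof}

\begin{lem}\label{halving}
Let $\beta_1=\frac12(\beta_0-(1,1))$. Then $D(\beta_0)\lesssim D(\beta_1)^2$.
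\end{lem}

\begin{proof}
Take a non-empty word of bidegree $\leq\beta_0$ and remove its first letter. The rest has bidegree $\leq2\beta_1$. Represent its letters by consecutive intervals, with lengths equal to their degrees, and spread the $\av$-degree of each letter uniformly over its interval. Slide a window of half the total length from one end to the other. The two extreme positions are complementary, so in some position the window contains exactly half of the $\av$-degree. It then also contains half of the $\bv$-degree.

At most two letters are cut by the ends of the window. So the original word is $e_0ue_1ve_2u'$, where each $e_i$ is a letter or empty, and both $v$ and $uu'$ have bidegree $\leq\beta_1$. This gives $D(\beta_0)\leq(K^2/4)^3D(\beta_1)D_2(\beta_1)$. Apply lemma \ref{divisor}.
\end{proof}

\subsection{Multiplicities}
\begin{prop}\label{mult}
We have $D_4(\beta_0)\lesssim d$.
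\end{prop}

\begin{proof}
Decompose the graded $\SL_2$-module $\uu^\vee$ as $\mathfrak q\oplus\mathfrak q\oplus\mathfrak r$, where $\mathfrak r$ is multiplicity-free in each degree. Then $\mathfrak r$ has dimension at most $k^2$ in degree $k$. Taking $\eta=K^{-1/4}$, we find
$$\dim(\Sym\mathfrak r)_{\deg\leq K}\leq e^{\eta K}\prod_{k\geq1}(1-e^{-\eta k})^{-k^2}=e^{\eta K+O(\eta^{-3})}\lesssim1\ .$$
Let $H=\Sym\mathfrak q$, so that $\Or\cong H\otimes H\otimes\Sym\mathfrak r$. Lemma \ref{divisor} gives $D(\beta_1)\lesssim\dim H_{\leq\beta_1}$. There are at most $K^2$ isomorphism classes of irreducible graded modules in degrees $\leq K$, each of dimension at most $K$. Hence some $V_j$, in some degree $k$, has a bidegree $\leq\beta_1$ and occurs in $H$ with a multiplicity $\mu$ such that $D(\beta_1)\lesssim\mu$. The condition on the bidegree implies that
$$k-\nu\leq w-1\qquad\text{and}\qquad k-j\leq w-1\ .$$

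Let $\nu'=\min(\nu,j)$. By the Clebsch--Gordan formula, $V_{2\nu'}$ occurs at least $\mu^2$ times in $H\otimes H\subset\Or$ in degree $2k\leq2(w-1+\nu')$. If $\nu'=\nu$, this shows that $\dim\mathcal C\geq\mu^2$. If $\nu'<\nu$, multiply the corresponding highest weight vectors by a highest weight vector of the copy of $V_{2(\nu-\nu')}$ in degree $2(\nu-\nu')+2$ which is dual to the letters. Since $\Or$ is a domain, we obtain $\mu^2$ independent highest weight vectors of weight $2\nu$ and degree $\leq K$. In both cases $d\geq\mu^2$, by lemma \ref{normal}. Therefore $D_4(\beta_0)\lesssim D(\beta_0)\lesssim D(\beta_1)^2\lesssim d$.
\end{proof}

\section{A zero estimate for holomorphic iterated integrals}\label{sect:zero}

Let $\Av=(\Uv/\Uv_{\deg>K})\otimes\C$. It is a finite-dimensional algebra whose augmentation ideal $\mm$ is nilpotent. It acts on $\Av^\vee=\Or_{\deg\leq K}\otimes\C$ by $(vc)(u)=c(uv)$. For $c\in\Av^\vee$, let $\langle c\rangle$ be the $\SL_2$-span of $\Av c$. It is stable under both $\SL_2$ and $\Av$, because $\SL_2$ acts on $\Av$ by automorphisms.

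\subsection{The Wronskian}
\begin{lem}\label{wronskian}
Let $N\subset\Av^\vee$ be stable under $\SL_2$ and $\Av$. If $c_0,\ldots,c_{K-2}\in N$ are not all zero, then $g=\sum_it^ic_i(J)$ satisfies $\ord g<(K\dim N)^2$.
\end{lem}

\begin{proof}
Let $E$ be the span of the functions $t^ic(J)$, for $0\leq i\leq K-2$ and $c\in N$. By (J2), it has dimension $R=(K-1)\dim N$, and $g\neq0$. By (J3), the functions $c(J)$ span a space which is stable under $\SL_2(\Z)$ in weight $0$. Polynomials in $t$ of degree $\leq K-2$ are stable in weight $2-K$. So $E$ is stable in weight $2-K$.

Let $W\neq0$ be the Wronskian, with respect to $t$, of a basis of $E$ containing $g$. It transforms with weight $R(2-K)+R(R-1)$ and character $\det E$. Since $d/dt$ does not decrease the order, $\ord W\geq\ord g$. Every character of $\SL_2(\Z)$ has order dividing $12$. Thus $W^{12}$ is a non-zero holomorphic modular form of weight $12R(R+1-K)$ which vanishes to order at least $12\ord g$ at the cusp. The valence formula gives $12\ord g\leq R(R+1-K)$.
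\end{proof}

\subsection{A filtration by size}
\begin{defn}
For real $X>0$, let $\mathcal W(X)\subset\Av^\vee$ be the $\SL_2$-span of the spaces $\Av_\beta^\vee$ with $D_2(\beta)\leq X$. Let $\ia(X)\subset\Av$ be its annihilator.
\end{defn}

\begin{lem}\label{ideal}
The space $\ia(X)$ is a two-sided ideal, defined over $\Q$, and stable under $\SL_2$ and $\Psi$. It equals $\Av$ if $X<1$. If $XY\geq D_4(\beta_0)$, then the $\SL_2$-span of $\Av^\vee_{\leq\beta_0}$ annihilates $\ia(X)\ia(Y)$.
\end{lem}

\begin{proof}
Since $D_2$ is increasing, the sum of the $\Av_\beta$ with $D_2(\beta)>X$ is a two-sided ideal stable under $\phi^{\sv}$ and the antipode. It is all of $\Av$ if $X<1$. The space $\ia(X)$ is the intersection of its $\SL_2$-translates, and has the same properties. It is graded and $\SL_2$-stable, hence bigraded, and so it is stable under $\Psi$.

If $D_2(\beta)>X$ and $D_2(\beta')>Y$, then $D_4(\beta+\beta')\geq D_2(\beta)D_2(\beta')>D_4(\beta_0)$, so $\beta+\beta'\not\leq\beta_0$. Thus $\Av^\vee_{\leq\beta_0}$ annihilates $\ia(X)\ia(Y)$, which is $\SL_2$-stable.
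\end{proof}

\begin{prop}\label{zero}
Let $X\geq1$. If $c_0,\ldots,c_{K-2}\in\Av^\vee$ annihilate $\ia(X)\mm$ and are not all zero, then
$$\ord\sum_it^ic_i(J)<K^{20}X\ .$$
\end{prop}

\begin{proof}
First let $c\in\Av_\beta^\vee$ with $D_2(\beta)\leq X$. If $\beta=\beta'+\beta''$, then $\Av_{\beta''}c$ is a quotient of $\Av_{\beta''}$ and a subspace of $\Av_{\beta'}^\vee$. There are at most $K^2/4$ bidegrees, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{hankel}
\dim\Av c\leq\sum_{\beta'+\beta''=\beta}\big(\dim\Av_{\beta'}\dim\Av_{\beta''}\big)^{1/2}\leq\frac K2\sqrt X\ .
\end{equation}
The $\SL_2$-span of a bihomogeneous vector contains each $V_j$ at most once, so it has dimension at most $1+3+\cdots+(K-1)=K^2/4$. As $\Av c$ is bigraded, $\dim\langle c\rangle\leq K^3\sqrt X/8$.

Next let $c\in\mathcal W(X)$. Each of its $K/2$ homogeneous components generates an $\SL_2$-module containing $V_j$ at most $j+1$ times. So $c$ lies in a sum of at most $K^3/8$ irreducible graded submodules of $\mathcal W(X)$. By semisimplicity each of these is a quotient of $\mathcal W(X)$, and is therefore generated by a vector of some bidegree $\beta$ with $D_2(\beta)\leq X$. Hence $\dim\langle c\rangle\leq K^6\sqrt X/64$.

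Finally, suppose that $c$ annihilates $\ia(X)\mm$. Then $ec\in\mathcal W(X)$ for every letter $e$. Since $\Av=\C+\sum_e\Av e$, the space $\langle c\rangle$ is the sum of the $\langle ec\rangle$ and of the $\SL_2$-span of $c$. The latter has dimension at most $(K^2/4)^2$. Therefore $\dim\langle c\rangle\leq K^8\sqrt X$. Apply lemma \ref{wronskian} to $N=\sum_i\langle c_i\rangle$, which has dimension at most $K^9\sqrt X$.
\end{proof}

By complex conjugation, the same estimate holds for the order in $\overline q$ of $\sum_i\overline t^{\,i}c_i(\overline J)$.

\section{Upper bounds}\label{sect:upper}

\begin{thm}\label{rectangle}
Let $c^{ij}$, for $0\leq i,j\leq K-2$, lie in the $\SL_2$-span of $\Av^\vee_{\leq\beta_0}$, with $c^{00}\neq0$. Let $B_1,B_2$ be positive integers. Suppose that the coefficient of $q^m\overline q^{\,n}$ in
$$F=\sum_{i,j}t^i\,\overline t^{\,j}c^{ij}(J^{\eqv})\quad\in\quad\C[[q,\overline q]][t,\overline t\,]$$
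is zero for all $m<B_1$ and $n<B_2$. Then $B_1B_2<K^{40}D_4(\beta_0)$.
\end{thm}

\begin{proof}
Put $X=B_1/K^{20}$ and $Y=B_2/K^{20}$, and suppose that $XY\geq D_4(\beta_0)\geq1$. By lemma \ref{ideal}, every $c^{ij}$ annihilates $\ia(X)\ia(Y)$. We use \eqref{Jeqv}, noting that $\Psi$ is a linear bijection of $\Av$.

Suppose first that $X<1$. Then $Y\geq1$, and the $c^{ij}$ annihilate $\ia(Y)$. The coefficient of $q^0t^0$ in $F$ is $\sum_j\overline t^{\,j}(c^{0j}\circ\Psi)(\overline J)$, and has order at least $B_2=K^{20}Y$. Proposition \ref{zero} gives $c^{00}\circ\Psi=0$, a contradiction.

Now let $X\geq1$. We claim that every $c^{ij}$ annihilates $\ia=\ia(X)$. This is clear if $Y<1$, so assume that $Y\geq1$. To a linear form $\lambda$ on $\C[t][q]/(q^{B_1})$ attach the tuple
$$\xi(\lambda)=\big(\lambda(t^iJ)\big)_{0\leq i\leq K-2}\quad\in\quad\Av^{\oplus(K-1)}\ .$$
By proposition \ref{zero}, the map $(c_i)\mapsto\sum_it^ic_i(J)\bmod q^{B_1}$ is injective on tuples which annihilate $\ia\mm$. Its transpose is therefore surjective: the $\xi(\lambda)$ cover $(\Av/\ia\mm)^{\oplus(K-1)}$. Let $\Xi$ be the space of those $\xi(\lambda)$ whose entries all lie in $\ia$. Then
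$$\ia^{\oplus(K-1)}=\Xi+\ia^{\oplus(K-1)}\mm\ .$$
Since $\mm$ is nilpotent, $\Xi$ generates $\ia^{\oplus(K-1)}$ as a right $\Av$-module.

Let $(\xi_i)=\xi(\lambda)\in\Xi$. Applying $\lambda$ to $F$ in the variables $q,t$ gives
$$\lambda(F)=\sum_j\overline t^{\,j}c'_j(\overline J)\ ,\qquad\text{where}\quad c'_j(u)=\sum_ic^{ij}\big(\xi_i\Psi(u)\big)\ .$$
Each $c'_j$ annihilates $\ia(Y)$, and $\lambda(F)$ has order at least $B_2$ in $\overline q$. By proposition \ref{zero}, all $c'_j$ are zero. So for each $j$, the linear form $(u_i)\mapsto\sum_ic^{ij}(u_i)$ vanishes on $\Xi\Av=\ia^{\oplus(K-1)}$. This proves the claim.

The coefficient of $\overline q^{\,0}\overline t^{\,0}$ in $F$ is $\sum_it^ic^{i0}(J(b^{\sv})^{-1})$, and has order at least $B_1=K^{20}X$. By the claim, the forms $u\mapsto c^{i0}(u(b^{\sv})^{-1})$ annihilate $\ia$. Proposition \ref{zero} gives $c^{00}=0$, again a contradiction.
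\end{proof}

\begin{proof}[Proof of theorem \ref{main}, parts (1) and (2)]
Let $f\in\VV_\C$ be non-zero. Since $r,s\leq K-2$, lemma \ref{normal} shows that theorem \ref{rectangle} applies to $F=(2\LL)^{2\nu}f$. Part (1) now follows from lemma \ref{words}.

Suppose that $f$ vanishes on a staircase $S$, and put $P=K^{40}D_4(\beta_0)$. Every $(m,n)\in S$ satisfies $(m+1)(n+1)<P$, and hence $|S|\leq P(1+\log P)$. We have $\log P=O(K)$ by lemma \ref{words}, and $P\lesssim d$ by proposition \ref{mult}. So $|S|\lesssim d$, which is (2).
\end{proof}

\section{Lower bounds}\label{sect:lower}

In this section $(r,s)$ is fixed, and implied constants may depend on it.

\subsection{Dimensions}
Every irreducible submodule of $\Uv$ in degree $k\leq K$ has dimension at most $K$ and contains a vector of bidegree $(k/2,k/2)$. Removing a letter from a word lowers its bidegree by at least $(1,1)$. Together with proposition \ref{mult}, this gives
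\begin{equation}\label{dT}
d\leq T(K)\leq K\,D(w+\nu,w+\nu)\leq K^{2\nu+1}D(w,w)\lesssim d\ .
\end{equation}
By \cite{Te,DG}, the dimension of the space of multiple zeta values of weight $j$ is at most the coefficient of $z^j$ in $(1-z^2-z^3)^{-1}$. Hence $\dim\ZZ_j=O((4/3)^j)$. Lemmas \ref{divisor} and \ref{free} give $2^{j/2}\,T(K-j)\lesssim T(K)$. Therefore, for $0\leq j\leq K$,
\begin{equation}\label{saving}
T(K-j)\,\dim\ZZ_j\ \lesssim\ \kappa^j\,d\ ,\qquad\text{where}\quad\kappa=\frac4{3\sqrt2}<1\ .
\end{equation}

\subsection{Functions with few periods}
\begin{prop}\label{few}
There are an integer $h=O(K/\log K)$ and a subspace $\mathcal C'\subset\mathcal C$ of dimension at least $d/2$ such that, for all $c\in\mathcal C'$, every coefficient $a^{(k)}_{m,n}$ of $c_{r,s}$ lies in $\ZZ_h$.
\end{prop}

\begin{proof}
In \eqref{Psij}, write $\Psi_j=\sum_lz_{j,l}\Psi_{j,l}$, where $(z_{j,l})_l$ is a basis of $\ZZ_j$ over $\Q$. The operators $\Psi_{j,l}$ are rational and raise the degree by at least $j$. Let $\mathcal N\subset\Uv/\Uv_{\deg>K}$ be spanned by the elements $u\Psi_{j,l}(v)$, for $u,v\in\Uv$ and $j>h$. For homogeneous $u,v$, such an element is zero unless $\deg u+\deg v\leq K-j$. By lemma \ref{divisor} and \eqref{saving},
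$$\dim\mathcal N\lesssim\sum_{h<j\leq K}T(K-j)\dim\ZZ_j\lesssim\kappa^hd\ .$$
We can therefore choose $h=O(K/\log K)$ such that $(2\nu+1)\dim\mathcal N\leq d/2$.

Let $\mathcal C'$ consist of the $c\in\mathcal C$ whose image annihilates $\mathcal N$. It has codimension at most $d/2$. For $c\in\mathcal C'$, we may replace $J^{\eqv}$ in lemma \ref{normal} by $\sum_{j\leq h}J\Psi_j(\overline J)$. By (J1), the coefficients of this series lie in $\ZZ_h$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}, parts (3) and (4)]
By lemma \ref{normal}, vanishing on $S$ imposes at most $2K|S|$ linear conditions on $\VV_\C$. This gives the first half of (3). On $\mathcal C'$ it imposes at most $2K|S|\dim\ZZ_h$ linear conditions over $\Q$, and $\dim\ZZ_h\lesssim1$. If $|S|<d\exp(-C'K/\log K)$ with $C'$ large enough, there are fewer than $d/2$ conditions. Some non-zero $c\in\mathcal C'$ satisfies them all, and $c_{r,s}$ is a non-zero element of $\VV$ which vanishes on $S$. This proves (3).

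By \eqref{dT} and \eqref{rho}, $d=\rho^{w+o(w)}$. The description of $\VV$ and \eqref{saving} give
$$d\leq\dim_\Q\VV\leq\sum_{j=0}^wT(K-2j)\dim\ZZ_j\lesssim d\ .$$
This proves (4).
\end{proof}

\section{Variants}

\subsection{Bounded length}\label{sect:length}
A function $c_{r,s}\in\VV_\C$ has length $\leq\ell$ if the image of $c$ annihilates $\mm^{\ell+1}$.

\begin{prop}
The row $\{m<K^{2\ell+12},\ n=0\}$ determines the space of functions in $\VV_\C$ of length $\leq\ell$.
\end{prop}

\begin{proof}
Let $c\neq0$. The coefficient of $\overline q^{\,0}\overline t^{\,0}$ in $(2\LL)^{2\nu}c_{r,s}$ is $\sum_it^ic_i(J)$, where the $c_i$ annihilate $\mm^{\ell+1}$ and $c_0\neq0$. Put $p=\lfloor\ell/2\rfloor$. Then $\mm^{p+1}c_i$ annihilates $\mm^{p+1}$, so
$$\dim\Av c_i\leq2\dim\Av/\mm^{p+1}\leq2(K^2/4)^p\ .$$
The $\SL_2$-span of any vector has dimension at most $K^4/16$. Hence $\sum_i\langle c_i\rangle$ has dimension at most $K^{\ell+5}$, and lemma \ref{wronskian} applies.
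\end{proof}

\subsection{The algebra $\MI^E[\LL^\pm]$}
Products of elements of $\MI^E$ lie in $\MI^E[\LL^\pm]$ \cite[\S10.1]{Br}. To test polynomial identities one therefore needs the larger space
$$\VV'=\sum_{p\in\Z}\C\,\LL^p\,M_{w-p}\MI^E_{r+p,s+p}\ .$$

\begin{prop}
The space $\VV'$ is determined by every rectangle with $B_1B_2\geq K^{43}\alpha^K$, and by every staircase with at least $\dim\VV'\cdot\exp(CK/\log K)$ points.
\end{prop}

\begin{proof}
Multiplication by $\LL^{\min(r,s)}$ leaves $K$ unchanged, and reduces us to the case $\min(r,s)=0$. A non-zero $f\in\VV'$ is then a sum $\sum_{p=0}^P\LL^pc^{(p)}_{r+p,s+p}$, where $c^{(p)}:V_{2\nu+2p}^\vee\to\Av^\vee$ and $c^{(P)}\neq0$. In particular $2\nu+2P\leq K-2$. Since $V_{2\nu+2p}$ is generated by a vector of weight $2\nu$, the image of $c^{(p)}$ lies in the $\SL_2$-span of $\Av^\vee_{\leq\beta_0}$. Apply the formula of lemma \ref{normal} to each term. It shows that $\LL^{2\nu+P}f$ has the form required in theorem \ref{rectangle}, with $i\leq s+P$ and $j\leq r+P$. Only $c^{(P)}$ contributes to $c^{00}$, so $c^{00}\neq0$. We conclude as in \S\ref{sect:upper}, using $d\leq\dim\VV'$.
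\end{proof}

\end{document}
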